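# A short construction of trivial Jensen measures without regularity

Claude

*Autonomous unpublished manuscript*

**Abstract** We give a short, self-contained proof of Feinstein's theorem that there is a Swiss cheese $X$ for which $R(X)$ fails to be regular, although all of its Jensen measures are point masses. The separating functions are copies of one explicit infinite product, whose uniform convergence follows from an algebraic identity. Non-regularity is obtained by shifting a pole, without the Denjoy–Carleman theorem.

In [M] McKissick found a compact plane set $X$ for which $R(X)$ is regular but is not $C(X)$. Regularity forces every Jensen measure to be a point mass, and in [F] Feinstein showed that the converse fails, even for $R(X)$. He deduced that a uniform algebra may be non-regular although its character space is metrizable and consists of peak points. His argument rests on McKissick's approximation lemma, the Denjoy–Carleman theorem and the theory of the fine interior. It is natural to ask how much of this is needed.

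In this note we prove Theorem 5 and Corollaries 6 and 8 of [F] without quoting any of these results. The only substantial tool used in constructing the Swiss cheese is the residue theorem.

We first fix our terminology.

**Notation** We write $\Delta$ for the open unit disc, $I$ for the interval $[-1/2,1/2]$, and $|f|_E$ for the supremum of $|f|$ on a set $E$. A *Swiss cheese* is a set obtained by deleting from $\bar\Delta$ a sequence of open discs whose radii have finite sum. As in [F], these discs may overlap. For a compact plane set $X$, the rational functions without poles on $X$ form an algebra $R_0(X)$, whose closure in $C(X)$ is $R(X)$.

If $A$ is a uniform algebra on $X$ and $x\in X$, then $M_x$ consists of the functions in $A$ which are zero at $x$, and $J_x$ of those which are zero near $x$.

**Definition 1** Let $A$ be a uniform algebra on $X$. A regular Borel probability measure $\mu$ on $X$ is a *Jensen measure* for a character $\phi$ of $A$ if
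$$\log|\phi(f)|\le\int_X\log|f|\,d\mu\qquad(f\in A).$$
A point $x\in X$ is a *point of continuity* if $J_y\not\subseteq M_x$ for every $y\in X\setminus\{x\}$. When $X$ is the character space of $A$, we call $A$ *regular* if, whenever $E\subseteq X$ is closed and $x\in X\setminus E$, some function in $A$ vanishes on $E$ but not at $x$.

Two textbook facts are used, and only in the corollaries. Every character of $R(X)$ is evaluation at a point of $X$ [S, Theorem 24.5], and every character of a uniform algebra on $X$ has a Jensen measure on $X$ [G, p. 33].

The simplest earlier proof that we know is that of Feinstein and Yang [FY, Section 4], which also treats compact sets other than $I$. They removed the induction from the construction in [F], and replaced the fine interior by an argument using Runge's and Mergelyan's theorems and a connectedness theorem from [FS]. They still quote McKissick's lemma and the Denjoy–Carleman theorem. We keep the plan of [F], in which small discs are deleted for each member of a countable family of discs. From [FY] we take the non-inductive choice of radii and the logarithmic bound for the derivatives.

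There are two main simplifications. The first concerns McKissick's lemma. Körner [Ko] proved it by multiplying together rescaled copies of $1/(1-z^N)$. That proof, which Izzo presents and sharpens in [Iz], passes through three preliminary lemmas and an induction which bounds the partial products separately on three regions. Our factors are of Körner's type, inverted as in [Iz]. We choose them so that consecutive factors satisfy the identity (2) below, which gives one estimate valid everywhere outside the deleted discs. We have not seen this choice elsewhere.

The second is that one estimate for residues gives both the bounds on the derivatives and the non-regularity. The idea of proving uniqueness by expanding the Cauchy kernel, and then taking the deleted discs small enough, goes back to Borel's work on monogenic functions [Bo].

Here is the form of McKissick's lemma that we need.

**Lemma 2** *Let $D$ be an open disc, let $K$ be a neighbourhood of $\partial D$, and let $\epsilon>0$. There is a sequence of open discs in $K$, with union $U$ and sum of radii less than $\epsilon$, such that some sequence of rational functions with poles only in $U$ converges uniformly on $\mathbf C\setminus U$ to a function $F$ whose zero set is $\bar D\setminus U$.*

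**Proof** After an affine change of variable we may suppose that $D=\Delta$. For $n\ge2$ set
$$t_n=\frac{z^{2^n}}{4^n},\qquad h_n=\frac1{t_n-1},\qquad g_n=1+h_n=t_nh_n .$$
For a suitable $m$, the function will be
$$F(z)=\prod_{n=m}^\infty g_n(z)=\prod_{n=m}^\infty\frac{z^{2^n}}{z^{2^n}-4^n}.$$

The function $g_n$ has $N=2^n$ poles. Their common modulus $4^{n/2^n}$ is at most $2$, and tends to $1$ as $n\to\infty$. Surround each of these poles by an open disc of radius $4/(Nn^2)$. Choose $m\ge 2$ so large that all the discs with $n\ge m$ lie in $K$ and $\sum_{n\ge m}4/n^2<\epsilon$. Let $U$ be the union of these discs, and set $E=\mathbf C\setminus U$. Then
$$|h_n|_E\le n^2\qquad(n\ge m).\tag{1}$$
Indeed, suppose that $|t_n(z)-1|<n^{-2}$, and let $s$ be the principal $N$th root of $t_n(z)$. The derivative of $t^{1/N}$ has modulus at most $2/N$ for $|t-1|\le1/2$, so $|s-1|<2/(Nn^2)$. Now $p=z/s$ is a pole of $g_n$, and $|z-p|=|p|\,|s-1|<4/(Nn^2)$. Thus $z\in U$.

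Since $t_n^2=4^{1-n}t_{n+1}$, we have the identity
$$(g_nh_{n+1})^2=4^{1-n}\,h_n^2\,g_{n+1}h_{n+1}.\tag{2}$$
For $n\geq m$, each of $h_n$, $g_{n+1}$ and $h_{n+1}$ is bounded on $E$ by $(n+2)^2$, by (1). Hence
$$|g_nh_{n+1}|_E\le c_n,\qquad\text{where } c_n=2^{1-n}(n+2)^4.$$
Set $P_{m-1}=1$ and $P_n=g_m\cdots g_n$. For $n\ge m$,
$$|P_{n+1}-P_n|_E=|P_{n-1}\,g_nh_{n+1}|_E\le c_n|P_{n-1}|_E.\tag{3}$$
So the finite numbers $B_n=\max(|P_{n-1}|_E,|P_n|_E)$ satisfy $B_{n+1}\le(1+c_n)B_n$. As $\sum c_n<\infty$, they are bounded, and (3) now shows that $P_n$ converges uniformly on $E$.

Finally, let $z\in E$. If $|z|\le1$, then $|g_n(z)|\le1/3$ for all $n$, so $F(z)=0$. If $|z|>1$, then no factor $1+h_n(z)$ is zero and $\sum|h_n(z)|<\infty$, so $F(z)\ne0$. Q.E.D.

The next two lemmas are standard, and we include their proofs. The first is the usual Cauchy estimate for a Swiss cheese (compare [F, Lemma 3]), with an arbitrary rational kernel. For a rational function $g$, let $\operatorname{Res}_I g$ denote the sum of its residues at points of $I$.

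**Lemma 3** *Let $X=\bar\Delta\setminus\bigcup_iH_i$, where each $H_i$ is an open disc of radius $r_i$ whose closure misses $I$. Let $q$ be a rational function with no poles in $\mathbf C\setminus I$. Then*
$$|\operatorname{Res}_I(fq)|\le\Big(|q|_{\partial\Delta}+\sum_i r_i|q|_{H_i}\Big)|f|_X\qquad(f\in R_0(X)).$$

**Proof** Set $X_n=\bar\Delta\setminus\bigcup_{i\le n}H_i$. For large $n$, $f$ has no poles on $X_n$. The open set $\Delta\setminus\bigcup_{i\le n}\bar H_i$ contains $I$, has closure in $X_n$, and is bounded by finitely many arcs of $\partial\Delta,\partial H_1,\dots,\partial H_n$. The residue theorem on this set gives the inequality with $|f|_{X_n}$ in place of $|f|_X$. Since the compact sets $X_n$ decrease to $X$, we have $|f|_{X_n}\to|f|_X$. Q.E.D.

The second is Runge's device of shifting a pole.

**Lemma 4** *Let $E$ be a compact subset of $\mathbf C\setminus I$, and let $a,b\in I$. Then $1/(z-b)$ is a uniform limit on $E$ of polynomials in $1/(z-a)$.*

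**Proof** Fix $a$. The set of $b\in I$ for which this holds is closed and contains $a$. It is also open in $I$, because
$$\frac1{z-b'}=\sum_{k=0}^\infty\frac{(b'-b)^k}{(z-b)^{k+1}}$$
uniformly on $E$ when $|b'-b|<\operatorname{dist}(b,E)$. So it is all of $I$. Q.E.D.

We come to the main result. Parts (a) and (b) contain Theorem 5 of [F], and part (c) takes the place of the Denjoy–Carleman theorem.

**Theorem 5** *There is a Swiss cheese $X\supseteq I$, with the sum of the radii of the deleted discs less than $1$, for which $R(X)$ has the following properties.*

*(a) If $x,y$ are distinct points of $X$, not both in $I$, then $J_y\not\subseteq M_x$. In particular, $X\setminus I$ consists of points of continuity.*

*(b) The restriction to $I$ of each $f\in R(X)$ is infinitely differentiable and, with the convention $1/0=\infty$,*
$$\sum_{k=1}^\infty\frac1{|f^{(k)}|_I^{1/k}}=\infty.$$

*(c) If $f\in R(X)$ vanishes on a subinterval of $I$ of positive length, then $f$ vanishes on $I$.*

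**Proof** We choose the kernels first and the discs afterwards. Let $(a_n,b_n)$ be a sequence of pairs of rational points of $I$ in which every such pair occurs infinitely often. By Lemma 4 there is a polynomial $p_n$ in $1/(z-a_n)$ such that
$$q_n=n\Big(\frac1{z-b_n}-p_n\Big)$$
has modulus at most $1$ on $E_n=\{z:|z|\le n,\ \operatorname{dist}(z,I)\ge1/n\}$. Let $\mathcal Q$ consist of the functions $q_n$ together with the functions
$$q_{k,x}=\frac1{(\log(k+2))^k\,(z-x)^{k+1}}\qquad(k\ge0,\ x\in I).$$
The family $\mathcal Q$ is uniformly bounded on each compact set $K\subseteq\mathbf C\setminus I$. For the $q_n$ this holds because $K\subseteq E_n$ for all but finitely many $n$. For the others, with $d=\operatorname{dist}(K,I)$, we have $|q_{k,x}|_K\le d^{-1}(d\log(k+2))^{-k}$, which tends to $0$ as $k\to\infty$.

Let $D_1,D_2,\dots$ be the open discs with rational radius and centre in $\mathbf Q+i\mathbf Q$ whose boundaries miss $I$. For each $j$ choose a compact neighbourhood $K_j$ of $\partial D_j$ which misses $I$. Apply Lemma 2 to $D_j$ and $K_j$, with
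$$\epsilon_j=\frac{2^{-j}}{1+\sup_{q\in\mathcal Q}|q|_{K_j}},$$
to obtain a set $U_j$ and a function $F_j$. Set $X=\bar\Delta\setminus\bigcup_jU_j$. Then $I\subseteq X$, the radii of the deleted discs have sum less than $1$, and each $F_j|X$ belongs to $R(X)$. With $C=1+\sup_{q\in\mathcal Q}|q|_{\partial\Delta}$, Lemma 3 gives
$$|\operatorname{Res}_I(fq)|\le C|f|_X\qquad(f\in R_0(X),\ q\in\mathcal Q).\tag{4}$$

(a) There is an open disc $D$ with $y\in D$, $x\notin\bar D$ and $\partial D\cap I=\emptyset$. If $y\notin I$, take a small disc about $y$. If $y\in I$, then some line strictly separates $x$ from $I$, and we take a disc tangent to this line and large enough to contain $I$. The three conditions survive small changes of the centre and radius, so some $D_j$ satisfies them. Then $F_j|X\in J_y\setminus M_x$.

(b) Taking $q=q_{k,x}$ in (4), we obtain
$$|f^{(k)}|_I\le C\,k!\,(\log(k+2))^k\,|f|_X\qquad(k\ge0)\tag{5}$$
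for $f\in R_0(X)$. So if a sequence in $R_0(X)$ converges uniformly on $X$, its derivatives of each order converge uniformly on $I$. Hence every $f\in R(X)$ is infinitely differentiable on $I$ and satisfies (5). In particular $|f^{(k)}|_I^{1/k}=O(k\log k)$, and the series diverges.

(c) Taking $q=q_n$ in (4), we obtain
$$\Big|f(b_n)-\sum_k\gamma_{n,k}f^{(k)}(a_n)\Big|\le\frac Cn\,|f|_X\tag{6}$$
for $f\in R_0(X)$, where the sum is finite and the constants $\gamma_{n,k}$ depend only on $p_n$. By the convergence noted in (b), this holds for all $f\in R(X)$. Suppose that $f$ vanishes on a subinterval, and let $a$ be a rational interior point of that subinterval. Then $f^{(k)}(a)=0$ for all $k\ge0$. Given a rational $b\in I$, let $n\to\infty$ in (6) through the values for which $(a_n,b_n)=(a,b)$. We find that $f(b)=0$. By continuity, $f$ vanishes on $I$. Q.E.D.

**Corollary 6** *For the set $X$ of Theorem 5, $R(X)$ is not regular, and the only Jensen measure for a point $x\in X$ is the point mass at $x$.*

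**Proof** By (c), a function in $R(X)$ which vanishes on $[0,1/2]$ also vanishes at $-1/2$. So $R(X)$ is not regular.

Let $\mu$ be a Jensen measure for $x$. If $f\in J_y\setminus M_x$, then $\int\log|f|\,d\mu>-\infty$, so $y$ lies outside the support of $\mu$. (This observation is also used in [FY].) By (a), the support is therefore $\{x\}$ if $x\notin I$, and is contained in $I$ if $x\in I$. In the latter case take $f(z)=1-(z-x)^2$. Then $\int\log|f|\,d\mu\ge\log|f(x)|=0$, while $|f|<1$ on $I\setminus\{x\}$. So $\mu$ is again the point mass at $x$. Q.E.D.

Corollary 8 of [F] is obtained there from Cole's root extensions, with the remark that a construction of Basener (see [S, pp. 202–203]) would serve as well. We take Basener's route, since it can be given in full in a few lines.

**Corollary 7** *There is a non-regular uniform algebra whose character space is compact and metrizable and consists entirely of peak points.*

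**Proof** Let $X$ be as in Theorem 5, set $r(z)=(2-|z|^2)^{1/2}$, and let
$$Y=\{(z,w)\in\mathbf C^2:z\in X,\ |w|=r(z)\}.$$
Let $A$ be the closure in $C(Y)$ of the finite sums $\sum_{j\in\mathbf Z}f_j(z)w^j$ with $f_j\in R(X)$. Since $Y$ lies on the sphere $|z|^2+|w|^2=2$, the function $(2+\bar z_0z+\bar w_0w)/4$ peaks at any given point $(z_0,w_0)\in Y$.

Let $\phi$ be a character of $A$, and let $\nu$ be a Jensen measure for $\phi$ on $Y$. On $R(X)$, $\phi$ is evaluation at some $x\in X$. The image of $\nu$ under $(z,w)\mapsto z$ is a Jensen measure for $x$, so it is the point mass at $x$ by Corollary 6. Thus $|w|=r(x)$ almost everywhere with respect to $\nu$. Jensen's inequality for $w$ and for $1/w$ now gives $|\phi(w)|=r(x)$. Hence $\phi$ is evaluation at $(x,\phi(w))\in Y$, and $Y$ is the character space of $A$.

For $g\in A$ and $z\in X$, set
$$(Sg)(z)=\frac1{2\pi}\int_0^{2\pi}g\big(z,r(z)e^{i\theta}\big)\,d\theta.$$
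The linear map $S$ is contractive and takes $\sum f_jw^j$ to $f_0$, so $S(A)\subseteq R(X)$. Suppose that $g$ vanishes at all points of $Y$ lying over $[0,1/2]$. For each $j\in\mathbf Z$, the function $S(w^jg)$ vanishes on $[0,1/2]$, and hence at $-1/2$ by Theorem 5(c). So all the Fourier coefficients of $g$ on the circle over $-1/2$ are zero, and $g$ vanishes on that circle. Thus $A$ is not regular. Q.E.D.

We end with the limits of the method. We have made no attempt to keep the deleted discs disjoint; for a version of Corollary 6 with that extra property, see [FM]. Also, we eliminate Jensen measures by means of functions which vanish on relatively open sets. The argument therefore has no bearing on the following question, raised at the end of [F].

**Question** Is there a compact plane set $X$ of positive area such that all Jensen measures for $R(X)$ are point masses, while $J_x=\{0\}$ for every $x\in X$?
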